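\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Ze}{{\mathbf Z_{\mathrm e}}}
\newcommand{\Zr}{{\mathbf Z_{\mathrm{ri}}}}
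\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\sz}{\mathsf z}
\newcommand{\sq}{\mathsf q}
\newcommand{\sx}{\mathsf x}
\newcommand{\Sl}{\mathscr S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fM}{\mathfrak M_0^\alpha}
\newcommand{\fMr}{\mathfrak M_0^{\alpha,\mathrm{red}}}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\emph{Step #1}}}

\begin{document}

\title[Multi-rate systems without a variation bound]{Balanced-Viscosity solutions to multi-rate systems\\ without a variation bound on the elastic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
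Mielke and Rossi obtained Balanced-Viscosity solutions of coupled rate-independent systems in Banach spaces as limits of viscous solutions whose elastic component has uniformly bounded variation. They verified this bound for energies that are uniformly convex in the elastic variable. We carry out the limit without the bound, for every ratio of the relaxation rates. Compactness and the upper energy estimate need no substitute for it. For a class of nonsmooth and nonconvex energies we prove the energy balance when the equilibria are local minimizers or have a Fredholm Hessian, with a kernel of any dimension, under a condition on the coupling. We also prove it under a bound on the $p$-variation for some $p<2$. Explicit examples show that the balance can fail for $p=2$, without the Fredholm property, and without the coupling condition. In the uniformly convex case we extend the variation bound itself to non-quadratic viscosities.
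\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multi-rate systems}
Let an elastic variable $u\in\bU$ and an internal variable $z\in\bZ$ evolve according to
\begin{equation}\label{eq:visc}
\begin{aligned}
\pl\cV_\su(\eps^\alpha u')+\pl_u\cE(t,u,z)&\ni0&&\text{in }\bU^*,\\
\pl\cR(z')+\pl\cV_\sz(\eps z')+\pl_z\cE(t,u,z)&\ni0&&\text{in }\bZ^*.
\end{aligned}
\end{equation}
Here $\bU$ and $\bZ$ are reflexive Banach spaces, $\cE$ is the energy, the $1$-homogeneous potential $\cR$ describes dry friction, and $\cV_\su,\cV_\sz$ are viscous potentials. The exponent $\alpha>0$ decides which variable relaxes faster. As $\eps\to0$ one expects a rate-independent evolution in which viscosity dissipates energy only during jumps.

\subsection{The vanishing-viscosity approach}
Following Efendiev and Mielke \cite{EM}, one resolves the jumps by an arclength parameter. This leads to the parametrized Balanced-Viscosity (pBV) solutions of Mielke, Rossi, and Savar\'e, see \cite{MRSa} for a single variable and \cite{MRSb} for \eqref{eq:visc} in finite dimensions. The infinite-dimensional theory of \eqref{eq:visc} is due to Mielke and Rossi \cite{MR}. Their main result \cite[Thm.\,5.11]{MR} gives convergence to a pBV solution under a chain-rule hypothesis and the a priori bound
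\begin{equation}\label{eq:BV}
\sup_\eps\int_0^T\|u_\eps'(t)\|_\bU\dd t<\infty .
\end{equation}
Since no friction acts on $u$, the energy estimate does not provide \eqref{eq:BV}. It is derived in \cite[Prop.\,4.13]{MR} when $\cE$ is uniformly convex in $u$, the potential $\cV_\su$ is quadratic, and the initial data are almost in equilibrium. It is also derived for a delamination model, which is again uniformly convex in $u$.

Results that do without \eqref{eq:BV} concern the problem with no internal variable. Zanini \cite{Zan} and Agostiniani and Rossi \cite{AR} treat finite-dimensional gradient flows with isolated critical points. Agostiniani, Rossi, and Savar\'e \cite{ARS} treat Hilbert spaces. They show that the limiting dissipation is purely atomic if the critical set is countably $\mathscr H^1$-rectifiable, and for smooth energies with Fredholm Hessian they deduce rectifiability from transversality conditions. Coupled systems are left there for future work. A construction that does not use vanishing viscosity is given in \cite{AFKS}.

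\subsection{Our results}
We study the coupled system \eqref{eq:visc} for all $\alpha>0$ without assuming \eqref{eq:BV}. The limit of $u_\eps$ may then have infinite length (Example~\ref{ex:length}). We therefore require it to be absolutely continuous only where its derivative enters the dissipation, and speak of \emph{generalized} pBV solutions.

Theorem~\ref{thm:A} gives compactness and the upper energy estimate in the abstract setting of \cite{MR}. Our main result, Theorem~\ref{thm:B}, concerns energies
\[
\cE(t,u,z)=\cU(u)+\cZ(z)+\cF(t,u,z),
\]
where $\cU$ and $\cZ$ are convex and possibly nonsmooth, and $\cF$ is a nonconvex term of lower order. For these, the defect in the energy balance is bounded by the density of the quadratic variation of the limit of $u_\eps$. The defect vanishes in each of the following situations:
\begin{itemize}
\item the $p$-variation of $u_\eps$ is bounded for some $p<2$;
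\item each equilibrium is either a local minimizer in $u$ or a smooth critical point with Fredholm Hessian, and the coupling satisfies a Lipschitz condition. The latter is not needed at minimizers with quadratic growth.
\end{itemize}
The second situation involves no a priori estimate, no transversality, and no restriction on the size of the set of equilibria. It covers nonconvex elliptic systems coupled with $\mathrm L^1$-friction (Example~\ref{ex:AC}). For $\bZ=\{0\}$ and energies of the above form, it gives atomic dissipation without the rectifiability assumed in \cite{ARS}.

Some assumption of this kind is necessary. Theorem~\ref{thm:C} shows that the balance can fail for $p=2$, for a $\mathrm C^\infty$ energy without the Fredholm property, and for an energy that is strictly convex in $u$ but violates the coupling condition. Finally, Proposition~\ref{prop:BV} proves \eqref{eq:BV} for uniformly convex energies and non-quadratic $\cV_\su$, an extension anticipated after \cite[Prop.\,4.13]{MR}.

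There are two limitations. Theorem~\ref{thm:B} uses the above structure of $\cE$ in place of the abstract chain rule postulated in \cite{MR}. Also, if there are continua of equilibria, we obtain convergence of $u_\eps$ only in the sense of graphs.

The central observation is that the limiting energy is Lipschitz in the arclength parameter, however rough the limit of $u_\eps$ is. Its derivative can thus be computed along a single sequence of increments, which we are free to choose. Several tools come from earlier work. Limits of graphs and measurable selections are used in \cite{ARS}. Selecting the limit point of maximal power goes back to \cite{DFT}, and G\aa rding inequalities are used for chain rules in \cite{MRSa}. The appendix combines the finite-dimensional reduction behind the Morse--Sard theorem for functionals \cite{Poh,FKNSS} with Yomdin's polynomial approximation \cite{Yom}. The counterexamples use the mechanism by which many bistable elements produce dry friction, see \cite{MT}.

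\subsection{Plan of the paper}
Section~\ref{s:setup} fixes the assumptions. Section~\ref{s:results} introduces the solution concept and states the convergence results, which are proved in Section~\ref{s:proofs}. Section~\ref{s:appl} contains applications and counterexamples. Appendix~\ref{s:app} proves the result on moving critical values that is needed in the Fredholm case.

\subsection{General notations}
We write $q=(u,z)$, and $\sx$ stands for either $\su$ or $\sz$. Subscripts of norms are omitted for $\bU$, $\bZ$, and their duals. The constants $C$ and $L$ may change from line to line, and $0\cdot\infty=0$. Open subsets of $[0,1]$ are relatively open. Results of \cite{MR} are numbered as in the arXiv version of December 2021.

\section{Setup for the viscous system}\label{s:setup}

\subsection{Basic assumptions}
Let $\pl_u\cE$ and $\pl_z\cE$ be the partial Fr\'echet subdifferentials. The conjugate of $\cR+\cV_\sz$ is $\cW^*(\zeta)=\min_{\omega\in\pl\cR(0)}\cV_\sz^*(\zeta-\omega)$. With $\inf\emptyset=\infty$, the \emph{slopes} are
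\[
\Sl_\su(t,q)=\inf_{\mu\in\pl_u\cE(t,q)}\cV_\su^*(-\mu),\qquad
\Sl_\sz(t,q)=\inf_{\zeta\in\pl_z\cE(t,q)}\cW^*(-\zeta).
\]
We call $(t,u,z)$ an \emph{equilibrium} if $\Sl_\su(t,u,z)=0$, and we set
\[
\cS_R=\{(t,u,z):\ \cE(t,u,z)+\|u\|+\|z\|_\Zr\le R\}.
\]

\begin{hypothesis}[Spaces, dissipation, and energy]\label{h:basic}\
\begin{itemize}
\item[(H1)] $\bU$ and $\bZ$ are separable reflexive Banach spaces. There are Banach spaces with $\Ze\subset\bZ$ compactly and $\bZ\subset\Zr$ continuously.
\item[(H2)] $\cV_\su$ and $\cV_\sz$ are convex, continuous, and nonnegative. They and their conjugates are superlinear, and $\cV_\sx(\lambda v)/\lambda\to0$ as $\lambda\downarrow0$ for every $v$. The potential $\cR$ is convex and positively $1$-homogeneous, with $c\|v\|_\Zr\le\cR(v)\le C\|v\|$ on $\bZ$ for some $c>0$.
\item[(H3)] $\cE$ has a domain of the form $[0,T]\times D$, has a positive lower bound, and is weakly lower semicontinuous in $q$. It is differentiable in $t$ with $|\pl_t\cE|\le C\cE$. On each $\cS_R$, the component $z$ is bounded in $\Ze$.
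\item[(H4)] On each $\cS_R$, the power $\pl_t\cE$ is weakly continuous and the slopes are weakly lower semicontinuous.
\end{itemize}
\end{hypothesis}

This is the setting of \cite[Sec.\,4]{MR}, in the form in which it is used for the limit passage there. The sets $\cS_R$ are weakly compact and metrizable, and on them weak convergence of $z$ is strong convergence in $\bZ$.

We recall the contact potentials
\[
\fb_\sx(v,\sigma)=\inf_{\tau>0}\tau\big(\cV_\sx(v/\tau)+\sigma\big),\qquad\sigma\in[0,\infty),
\]
and define $\fb_{\su\sz}$ in the same way from $(v,w)\mapsto\cV_\su(v)+\cV_\sz(w)$. By \cite[Prop.\,3.2]{MR} they are convex, lower semicontinuous, and $1$-homogeneous in $v$, and concave and nondecreasing in $\sigma$. Moreover,
\begin{equation}\label{eq:b}
\fb_\sx(v,0)=0,\qquad\la\eta,v\ra\le\fb_\sx(v,\cV_\sx^*(\eta)),\qquad\fb_\sx(v,\sigma)\ge\kappa(\sigma)\|v\|,
\end{equation}
where $\kappa(\sigma)=\min_\sx\inf_{w\ne0}(\cV_\sx(w)+\sigma)/\|w\|$. By superlinearity, $\kappa(\sigma)>0$ for $\sigma>0$, and $\kappa(\sigma)\to\infty$ as $\sigma\to\infty$. We extend the contact potentials to $\sigma=\infty$ by monotone limits, which gives the value $0$ for $v=0$ and $\infty$ otherwise.

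\subsection{Structural assumptions}
The next hypothesis is used only for the energy balance and for Proposition~\ref{prop:BV}.

\begin{hypothesis}[Structure]\label{h:struct}\
\begin{itemize}
\item[(S1)] There is $c_0>0$ such that $\cV_\sx(v)+\cV_\sx^*(\eta)\ge c_0\|v\|\|\eta\|$ for all $v$ and $\eta$.
\item[(S2)] $\cE(t,u,z)=\cU(u)+\cZ(z)+\cF(t,u,z)$, where $\cU$ and $\cZ$ are proper, convex, and lower semicontinuous. The function $\cF:[0,T]\times\bU\times\bZ\to\R$ is differentiable in $q$, and $\cF$ and $\D_q\cF$ are Lipschitz on bounded sets.
\item[(S3)] On each $\cS_R$, the map $\D_u\cF$ is continuous from the weak to the strong topology.
\item[(S4)] For all $z$, all $\eta\in\pl\cZ(z)$, and all $M>0$,
\[
\cZ(z+v)\ge\cZ(z)+\la\eta,v\ra+M\|v\|^2-o(\|v\|_\Zr)\qquad\text{as }v\to0\text{ in }\bZ .
\]
\end{itemize}
\end{hypothesis}

Condition (S1) is equivalent to the one used to verify the chain rule in \cite[Prop.\,5.16]{MR}. It holds if $\cV_\sx(v)$ is comparable to a power $\|v\|^p$ with $p>1$. Inserting $\lambda v$ with small $\lambda$ and using (H2), we see that it implies
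\begin{equation}\label{eq:small}
\cV_\sx^*(\eta_k)\to0\quad\Longrightarrow\quad\|\eta_k\|\to0.
\end{equation}
The G\aa rding inequality (S4) is automatic if $\bZ=\Zr$. By Ehrling's lemma it also holds if $\cZ(z+v)\ge\cZ(z)+\la\eta,v\ra+c\|v\|_\Ze^2-C\|v\|^2$.

Under (S2) we have $\pl_u\cE=\pl\cU+\D_u\cF$ and $\pl_z\cE=\pl\cZ+\D_z\cF$, and finite slopes are attained. By \eqref{eq:small}, equilibria are then the points with $0\in\pl_u\cE$. The functionals $\cU$ and $\cZ$ are separately bounded on $\cS_R$. Hence exchanging components of points of $\cS_R$, or taking convex combinations, leads to points of some fixed $\cS_{R'}$. Integrating $\D_u\cF$ along segments and using (S3), we find that $\cF$ is weakly continuous on $\cS_R$.

We use the following chain rule, see \cite[Thm.\,1.2.5, Prop.\,1.4.4]{AGS}. Let $\mathcal G$ be convex and lower semicontinuous on a reflexive space. Then $|\pl\mathcal G|(x)=\inf\{\|\xi\|:\xi\in\pl\mathcal G(x)\}$ is lower semicontinuous. If $x$ is an absolutely continuous curve in the domain of $\mathcal G$ and $|\pl\mathcal G|(x)\|x'\|$ is integrable, then $\mathcal G\circ x$ is absolutely continuous, and almost everywhere
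\begin{equation}\label{eq:chain}
|(\mathcal G\circ x)'|\le|\pl\mathcal G|(x)\|x'\|,\qquad(\mathcal G\circ x)'=\la\xi,x'\ra\quad\text{for all }\xi\in\pl\mathcal G(x).
\end{equation}

\subsection{Viscous solutions and their reparametrization}\label{ss:visc}
A \emph{viscous solution} is a curve $q\in\mathrm{AC}([0,T];\bU\times\bZ)$ that solves \eqref{eq:visc} almost everywhere, with measurable selections $\mu\in\pl_u\cE$ and $\zeta\in\pl_z\cE$, and satisfies
\begin{equation}\label{eq:EDB}
\cE(t,q(t))+\int_0^t\big(\cR(z')+d^\su+d^\sz\big)\dd\tau=\cE(0,q(0))+\int_0^t\pl_t\cE(\tau,q)\dd\tau
\end{equation}
for all $t$. The viscous dissipation rates are
\begin{align*}
d^\su&=\eps^{-\alpha}\big(\cV_\su(\eps^\alpha u')+\cV_\su^*(-\mu)\big)=-\la\mu,u'\ra,\\
d^\sz&=\eps^{-1}\big(\cV_\sz(\eps z')+\cW^*(-\zeta)\big)=-\la\zeta,z'\ra-\cR(z').
\end{align*}
Such solutions are provided by \cite[Thm.\,4.8]{MR}, which applies to all examples in Section~\ref{s:appl}.

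From now on, $\eps_k\in(0,1]$ tends to $0$, and $q_k$ are corresponding viscous solutions with
\begin{equation}\label{eq:data}
q_k(0)\to q_0=(u_0,z_0),\qquad\cE(0,q_k(0))\to\cE(0,q_0)<\infty,\qquad\sup_{k,t}\|u_k(t)\|<\infty.
\end{equation}
Gr\"onwall's lemma bounds the left-hand side of \eqref{eq:EDB}, and hence also $\|z_k(t)\|_\Zr$. So the last condition in \eqref{eq:data} is automatic if $\cE+\|z\|_\Zr$ is coercive in $u$. It also follows from \eqref{eq:BV}. All points $(t,q_k(t))$ lie in one set $\cS_R$.

Let $\st_k:[0,1]\to[0,T]$ be any nondecreasing surjections such that
\begin{equation}\label{eq:param}
\int_{\st_k(s)}^{\st_k(r)}\big(1+\cR(z_k')+d_k^\su+d_k^\sz\big)\dd t\le C(r-s)\qquad\text{for all }s<r\text{ and all }k.
\end{equation}
One may always take the inverse of the normalized primitive of the integrand. We write $\sq_k=(\su_k,\sz_k)=q_k\circ\st_k$. In contrast to \cite{MR}, the term $\|u_k'\|$ does not appear in \eqref{eq:param}.

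\section{Generalized parametrized Balanced-Viscosity solutions}\label{s:results}

\subsection{Admissible curves and the solution concept}
Along a curve $(\st,\sq)=(\st,\su,\sz)$ we put $\sigma_\sx(s)=\Sl_\sx(\st(s),\sq(s))$ and $G=\{\sigma_\su+\sigma_\sz>0\}$, and
\[
G_\su=\begin{cases}\{\sigma_\su>0\}&\text{if }\alpha>1,\\G&\text{if }\alpha\le1,\end{cases}\qquad
G_\sz=\begin{cases}G&\text{if }\alpha\ge1,\\\{\sigma_\sz>0\}&\text{if }\alpha<1.\end{cases}
\]

\begin{definition}[Generalized admissible curves]\label{def:adm}
A curve $(\st,\su,\sz):[0,1]\to\cS_R$ is \emph{generalized admissible} if the following hold.
\begin{enumerate}
\item $\st$ is nondecreasing, Lipschitz, and onto $[0,T]$, the map $\su$ is measurable, and $\cR(\sz(r)-\sz(s))\le C(r-s)$ for $s<r$.
\item The sets $G_\su$ and $G_\sz$ are open. The map $\su$ is locally Lipschitz in $\bU$ on $G_\su$, the map $\sz$ is locally Lipschitz in $\bZ$ on $G_\sz$, and $\st$ is locally constant on $G$.
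\item There is a weakly compact set $\cK\subset[0,1]\times\bU$ whose fibers $K(s)$ are weakly connected and contain $\su(s)$. For $s\in G_\su$ the fiber is a single point. For $s\notin G_\su$, all $(\st(s),v,\sz(s))$ with $v\in K(s)$ are equilibria.
\end{enumerate}
\end{definition}

Condition (3) says that $\su$ is weakly continuous up to connected sets of equilibria. The dissipation along such a curve is $\fM=\cR[\sz']+\fMr$, where $\cR[\sz'](s)=\limsup_{r\downarrow s}\cR(\sz(r)-\sz(s))/(r-s)$ and
\begin{equation}\label{eq:M}
\fMr=\begin{cases}
\fb_{\su\sz}(\sq',\sigma_\su+\sigma_\sz)&\text{if }\alpha=1,\\
\fb_\su(\su',\sigma_\su)+\fb_\sz(\sz',\sigma_\sz)&\text{if }\alpha>1\text{ and }(\sigma_\su=0\text{ or }\sz'=0),\\
\fb_\su(\su',\sigma_\su)+\fb_\sz(\sz',\sigma_\sz)&\text{if }\alpha<1\text{ and }(\sigma_\sz=0\text{ or }\su'=0),\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
Outside $G_\sx$ the right-hand side does not depend on $\sx'$, so it is defined almost everywhere. In all cases $\fMr\ge\fb_\su(\su',\sigma_\su)+\fb_\sz(\sz',\sigma_\sz)$. Formula \eqref{eq:M} is the reduced M-function of \cite[Sec.\,5.1]{MR}. We evaluate it on all of $G$ and with the partial slopes, so that one variable may relax while the other rests at a point of infinite slope.

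\begin{definition}[Generalized pBV solutions]
A generalized admissible curve is a \emph{generalized pBV solution} if $\cE(\st(s),\cdot,\sz(s))$ is constant on $K(s)$ for every $s$, and for all $s<r$
\[
\cE(\st(r),\sq(r))+\int_s^r\fM=\cE(\st(s),\sq(s))+\int_s^r\pl_t\cE(\st,\sq)\,\st' .
\]
\end{definition}

\subsection{Convergence results}

\begin{theorem}[Compactness and upper energy estimate]\label{thm:A}
Assume Hypothesis~\ref{h:basic}, let $\alpha>0$, and let $(\st_k,\sq_k)$ satisfy \eqref{eq:data} and \eqref{eq:param}. Then there are a subsequence and a generalized admissible curve with $\sz(0)=z_0$ and $u_0\in K(0)$ such that:
\begin{enumerate}
\item $\st_k\to\st$ uniformly, $\sz_k\to\sz$ uniformly in $\bZ$, and the graphs of $\su_k$ converge to $\cK$ in the Hausdorff sense for the weak topology;
\item $\cE(\st_k,\sq_k)$ converges uniformly to a function $e$, and there is $\fd\in\mathrm L^\infty(0,1)$ with $\fd\ge0$ such that, for all $(s,v)\in\cK$,
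\begin{equation}\label{eq:upper}
\cE(\st(s),v,\sz(s))\le e(s)=\cE(0,q_0)+\int_0^s\big(\pl_t\cE(\st,\sq)\,\st'-\fM-\fd\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:A}
If \eqref{eq:BV} holds, we may add $\|u_k'\|$ to the integrand in \eqref{eq:param}. Then $\su$ is Lipschitz, and a chain-rule inequality as postulated in \cite{MR} turns \eqref{eq:upper} into the energy balance. This is the situation of \cite[Thm.\,5.11]{MR}. If instead the equilibria form a weakly totally disconnected set for each $(t,z)$, then all fibers are single points. In that case $\su$ is weakly continuous and $\su_k(s)\weakto\su(s)$ for every $s$.
\end{remark}

We now describe the equilibria at which the \emph{defect} $\fd$ cannot occur. A separable Banach space $\bX$, continuously embedded in $\bU$, is called a \emph{coupling space} if
\begin{equation}\label{eq:X}
|\cF(t,v,\hat z)-\cF(t,w,\hat z)-\cF(t,v,z)+\cF(t,w,z)|\le L\,\|v-w\|_\bX\,\|\hat z-z\|_\Zr .
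\end{equation}
Here $t\in[0,T]$, the points $v,w$ range in a bounded subset of $\bX$, the points $z,\hat z$ range in a $\Ze$-bounded subset of $\operatorname{dom}\cZ$, and $L$ may depend on these sets. The Lipschitz condition in \cite[Prop.\,4.13]{MR} corresponds to $\bX=\bU$. A smaller space $\bX$ allows us to use the regularity of equilibria.

\begin{definition}[Regular equilibria]\label{def:reg}
Fix a coupling space $\bX$, possibly $\bX=\{0\}$. An equilibrium $(t,u,z)$ is \emph{regular} if one of the following holds.
\begin{itemize}
\item[(a)] There is $\gamma>0$ with $\cE(t,v,z)\ge\cE(t,u,z)+\gamma\|v-u\|^2$ for all $v$ near $u$ in $\bU$.
\item[(b)] $u\in\bX$, and $u$ is a local minimizer of $\cE(t,\cdot,z)$ on $\bX$.
\item[(c)] $u\in\bX$, and there are an integer $m\ge2$ and a Banach space $\bY$, continuously embedded in $\bX^*$ and separating the points of $\bX$, with the following properties. On a neighborhood of $(t,u,z)$ in $[0,T]\times\bX\times\operatorname{dom}\cZ$, the energy is finite and Fr\'echet differentiable in the variable $u\in\bX$, and its derivative $A$ takes values in $\bY$. As a map into $\bY$, $A$ has jointly continuous derivatives $\D_u^jA$ for $0\le j\le m-1$, where $\operatorname{dom}\cZ$ carries the topology of $\bZ$. The Hessian $\D_uA(t,u,z):\bX\to\bY$ is Fredholm of index $0$, and its kernel has dimension at most $m$.
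\end{itemize}
\end{definition}

For $\mathrm C^\infty$ energies, (c) places no restriction on the dimension of the kernel. Different equilibria may be regular for different reasons.

\begin{theorem}[Convergence to generalized pBV solutions]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, assume also Hypothesis~\ref{h:struct}. Then equality holds in \eqref{eq:upper} for all $(s,v)\in\cK$, and
\begin{equation}\label{eq:QV}
\fd(s)\le C\liminf_{r\downarrow s}\frac{\|\su(r)-\su(s)\|^2}{r-s}\qquad\text{for a.a.\ }s.
\end{equation}
Suppose in addition that one of the following conditions holds:
\begin{itemize}
\item[(i)] for some $p\in[1,2)$, the sums $\sum_i\|u_k(t_i)-u_k(t_{i-1})\|^p$ are bounded over all $k$ and all partitions of $[0,T]$;
\item[(ii)] every equilibrium is regular.
\end{itemize}
Then $\fd=0$, and $(\st,\sq)$ is a generalized pBV solution. Moreover, for all $s<r$,
\begin{equation}\label{eq:disscv}
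\int_{\st_k(s)}^{\st_k(r)}\cR(z_k')\dd t\to\int_s^r\cR[\sz'],\qquad
\int_{\st_k(s)}^{\st_k(r)}(d_k^\su+d_k^\sz)\dd t\to\int_s^r\fMr ,
\end{equation}
and the measures $(d_k^\su+d_k^\sz)\dd t$ converge weakly$^*$ to a purely atomic measure on $[0,T]$.
\end{theorem}

In the uniformly convex case the bound \eqref{eq:BV} itself holds for every viscosity satisfying (S1), and without preparing the initial forces.

\begin{proposition}[The variation bound for non-quadratic viscosities]\label{prop:BV}
Assume Hypothesis~\ref{h:basic}, {\upshape(S1)}, {\upshape(S2)}, and \eqref{eq:X} with $\bX=\bU$. Suppose that, for some $\gamma>0$,
\[
\cE(t,v,z)\ge\cE(t,u,z)+\la\mu,v-u\ra+\gamma\|v-u\|^2\qquad\text{whenever }\mu\in\pl_u\cE(t,u,z)\text{ and }v\in\bU.
\]
Then every sequence of viscous solutions with \eqref{eq:data} satisfies \eqref{eq:BV}.
\end{proposition}

\section{Proofs of the main results}\label{s:proofs}

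\subsection{Proof of Theorem~\ref{thm:A}}
We abbreviate
\[
S_k^\sx=\Sl_\sx(\st_k,\sq_k),\qquad m_k^\sx=\st_k'\,(d_k^\sx\circ\st_k),\qquad m_k^\cR=\cR(\sz_k'),\qquad P_k=\pl_t\cE(\st_k,\sq_k)\,\st_k'.
\]
The symbol $\Delta$ denotes the increment over an interval $[s,r]$.

\STEP{1. Compactness.}
By \eqref{eq:param}, along a subsequence $\st_k\to\st$ uniformly, and $m_k^\sx$, $m_k^\cR$, $P_k$ converge weakly$^*$ in $\mathrm L^\infty$ to $m^\sx$, $m^\cR$, $P$. By \eqref{eq:EDB} the energies converge uniformly to
\begin{equation}\label{eq:e}
e(s)=\cE(0,q_0)+\int_0^s(P-m^\cR-m^\su-m^\sz).
\end{equation}
The curves $\sz_k$ are equi-Lipschitz in $\Zr$. They lie in a compact subset of $\bZ$, on which the two norms induce the same uniform structure. So we may assume that $\sz_k\to\sz$ uniformly in $\bZ$. Then $\cR(\Delta\sz)\le\int_s^rm^\cR$, and hence $\cR[\sz']\le m^\cR$ almost everywhere.

Choose a closed ball of $\bU$ containing all $\su_k(s)$, and metrize its weak topology by a distance $\mathsf d$ with $\mathsf d(v,w)\le\|v-w\|$. By Blaschke's theorem we may assume that the graphs of $\su_k$ converge in the Hausdorff distance to a compact set $\cK$. Every point of $\cK$ is the limit of a sequence $(s_k,\su_k(s_k))$, and every cluster point of such a sequence lies in $\cK$. Lower semicontinuity gives the inequality in \eqref{eq:upper}.

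The fibers are nonempty, and they are connected. Indeed, let $(s_k,\su_k(s_k))\to(s,v)$ and $(r_k,\su_k(r_k))\to(s,w)$. A subsequence of the arcs of $\su_k$ between $s_k$ and $r_k$ converges to a connected subset of $K(s)$ that contains $v$ and $w$.

\STEP{2. An estimate for increments.}
Suppose that $S_k^\su\ge a_\su$ and $S_k^\sz\ge a_\sz$ on $[s,r]$, where $a_\su,a_\sz\in[0,\infty)$. If $\tau=\Delta\st_k>0$, then Jensen's inequality in the original time gives
\[
\int_s^rm_k^\su\ge\frac\tau{\eps_k^\alpha}\Big(\cV_\su\Big(\frac{\eps_k^\alpha}\tau\Delta\su_k\Big)+a_\su\Big),\qquad
\int_s^rm_k^\sz\ge\frac\tau{\eps_k}\Big(\cV_\sz\Big(\frac{\eps_k}\tau\Delta\sz_k\Big)+a_\sz\Big).
\]
If $\tau=0$, then $\Delta\sq_k=0$. In both cases we obtain
\begin{equation}\label{eq:J1}
\int_s^rm_k^\sx\ge\fb_\sx(\Delta\sx_k,a_\sx),\qquad\text{and}\quad
\int_s^r(m_k^\su+m_k^\sz)\ge\fb_{\su\sz}(\Delta\sq_k,a_\su+a_\sz)\ \text{ if }\alpha=1.
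\end{equation}
Adding the two Jensen inequalities and dropping one of the potentials gives
\begin{equation}\label{eq:J2}
\kappa(a_\su+\eps_k^{\alpha-1}a_\sz)\,\|\Delta\su_k\|\le C(r-s),\qquad
\kappa(a_\sz+\eps_k^{1-\alpha}a_\su)\,\|\Delta\sz_k\|\le C(r-s).
\end{equation}

\STEP{3. Fibers away from equilibrium.}
Call $(s,v)\in\cK$ \emph{driven} if there are $a,\delta>0$ and an index $\sx$, with $\sx=\su$ in the case $\alpha>1$, such that for all large $k$
\[
|r-s|<\delta\quad\text{and}\quad\mathsf d(\su_k(r),v)<\delta\qquad\Longrightarrow\qquad S_k^\sx(r)\ge a.
\]
By (H4), this holds if $\Sl_\sx(\st(s),v,\sz(s))>0$ for such an index $\sx$.

Let $(s,v)$ be driven. By \eqref{eq:J2}, $\su_k$ is Lipschitz with constant $C/\kappa(a)$ as long as its graph stays in the above neighborhood. The graphs contain points converging to $(s,v)$. Considering the first exit on either side of these points, we find $\delta'>0$ such that the graph stays in the neighborhood for $|r-s|<\delta'$ and all large $k$. For these $r$, the fiber $K(r)$ therefore consists of a single point, which is driven.

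Let $O$ be the set of those $s$ for which $K(s)$ contains a driven point. We have shown that $O$ is open, that the $\su_k$ are locally equi-Lipschitz on $O$ for large $k$, and that they converge weakly at each point of $O$. Outside $O$ the fibers consist of equilibria.

\STEP{4. The selection.}
The functions $\sigma_\sx(s)=\min_{v\in K(s)}\Sl_\sx(\st(s),v,\sz(s))$ are lower semicontinuous. Choose $\su(s)\in K(s)$ minimizing $\Sl_\sz$. Where $\sigma_\sz(s)=0$, choose it to maximize $\pl_t\cE(\st(s),\cdot,\sz(s))$ among these minimizers. The maximal value is upper semicontinuous on $\{\sigma_\sz=0\}$, so the admissible choices form a Borel set with nonempty fibers. The von Neumann--Aumann theorem \cite[Thm.\,III.22]{CV} gives a measurable selection.

By Step 3, either $K(s)$ is a point or $\Sl_\su$ vanishes on it. Hence $\sigma_\sx=\Sl_\sx(\st,\sq)$ for both indices. The sets $G_\su$ and $G_\sz$ are thus open, and $G_\su\subset O$. Compactness and (H4) give
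\begin{equation}\label{eq:loc}
a<\sigma_\sx(s)\quad\Longrightarrow\quad S_k^\sx\ge a\ \text{ on a fixed neighborhood of $s$, for all large }k.
\end{equation}
Together with \eqref{eq:J2}, this shows that $\sz$ is locally Lipschitz on $G_\sz$. Moreover,
\begin{equation}\label{eq:time}
\int_0^1(S_k^\su+S_k^\sz)\,\st_k'\le C(\eps_k^\alpha+\eps_k)\to0,
\end{equation}
so $\st$ is locally constant on $G$. The curve is therefore generalized admissible.

\STEP{5. The dissipation.}
Recall that $\kappa(\sigma)\to\infty$. If $\alpha>1$, then \eqref{eq:J2} and \eqref{eq:loc} show that $\sz$ is locally constant on $\{\sigma_\su>0\}$. If $\alpha<1$, then $\su$ is locally constant on $\{\sigma_\sz>0\}$. So the last case in \eqref{eq:M} does not occur.

Fix $s\in G$. Take $0<a_\sx<\sigma_\sx(s)$ if $\sigma_\sx(s)>0$, and $a_\sx=0$ otherwise. Then \eqref{eq:J1} holds for $r$ near $s$ and large $k$. We let $k\to\infty$, divide by $r-s$, let $r\downarrow s$, and finally let $a_\sx\uparrow\sigma_\sx(s)$. Weak lower semicontinuity and homogeneity of the contact potentials give
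\begin{equation}\label{eq:lower}
m^\sx\ge\fb_\sx(\sx',\sigma_\sx),\qquad m^\su+m^\sz\ge\fMr
\end{equation}
almost everywhere in $G$. Outside $G$ these inequalities are trivial.

\STEP{6. The power.}
We claim that $P\le\pl_t\cE(\st,\sq)\st'$ almost everywhere. On $G$ both sides vanish, since $|P|\le C\st'$. Let $s\notin G$ and $\delta>0$. Then there is $N$ such that
\[
\pl_t\cE(\st_k(r),\sq_k(r))\le\pl_t\cE(\st(s),\sq(s))+\delta+NS_k^\sz(r)\qquad\text{for }k\ge N\text{ and }|r-s|\le1/N.
\]
Otherwise, as $\pl_t\cE$ is bounded on $\cS_R$, we would find a point of $K(s)$ with $\Sl_\sz=0$ whose power exceeds that of $\su(s)$. Multiplying by $\st_k'$ and using \eqref{eq:time} proves the claim at the Lebesgue points of $P$ and $\st'$.

By \eqref{eq:e}, the identity in \eqref{eq:upper} holds with
\begin{equation}\label{eq:defect}
\fd=\big(\pl_t\cE(\st,\sq)\st'-P\big)+\big(m^\cR-\cR[\sz']\big)+\big(m^\su+m^\sz-\fMr\big).
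\end{equation}
All three terms are bounded and nonnegative.\qed

\subsection{Convergence of the energies}
We keep the notation of the preceding proof and now also assume Hypothesis~\ref{h:struct}. In \cite{MR} the convergence of the energies is a consequence of the energy balance. Here it has to be proved first.

Let $L$ bound $\D_q\cF$ on $\cS_R$ and the set $\pl\cR(0)$. Every $\zeta\in\pl_z\cE(t,q)$ can be written as
\begin{equation}\label{eq:split}
-\zeta=\eta+\omega\quad\text{with }\omega\in\pl\cR(0),\quad\cV_\sz^*(\eta)=\cW^*(-\zeta),\quad|\pl\cZ|(z)\le\|\eta\|+2L.
\end{equation}
Along a viscous solution, (S1) therefore gives
\begin{equation}\label{eq:dlow}
d^\su\ge c_0\|\mu\|\|u'\|\ge c_0\big(|\pl\cU|(u)-L\big)\|u'\|,\qquad d^\sz\ge c_0\big(|\pl\cZ|(z)-2L\big)\|z'\|.
\end{equation}
So \eqref{eq:chain} applies. Both $\cU\circ u$ and $\cZ\circ z$ are absolutely continuous, with
\begin{equation}\label{eq:partial}
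(\cU\circ u)'=-d^\su-\la\D_u\cF,u'\ra,\qquad(\cZ\circ z)'\le-d^\sz+L\|z'\|.
\end{equation}

\begin{lemma}[Partial chain rules]\label{lem:chain}
The function $\cU\circ\su$ is locally Lipschitz on $O$, the function $\cZ\circ\sz$ is locally Lipschitz on $G_\sz$, and
\begin{align}
(\cU\circ\su)'+\la\D_u\cF(\st,\sq),\su'\ra&\ge-\fb_\su(\su',\sigma_\su)&&\text{a.e.\ in }O,\label{eq:chU}\\
(\cZ\circ\sz)'+\la\D_z\cF(\st,\sq),\sz'\ra&\ge-\cR[\sz']-\fb_\sz(\sz',\sigma_\sz)&&\text{a.e.\ in }G_\sz.\label{eq:chZ}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $\fb_\sz(\sz',\sigma_\sz)$ is bounded. In particular, $\sz'=0$ almost everywhere on $\{\sigma_\sz=\infty\}$. At the other points of $G_\sz$, take $\zeta$ attaining the slope and split it as in \eqref{eq:split}. Then (S1) gives $c_0\|\eta\|\|\sz'\|\le\fb_\sz(\sz',\sigma_\sz)$, so $|\pl\cZ|(\sz)\|\sz'\|$ is locally bounded on $G_\sz$. By \eqref{eq:chain}, the left-hand side of \eqref{eq:chZ} vanishes where $\sz'=0$ and equals $\la\zeta,\sz'\ra$ elsewhere. Now use \eqref{eq:b} and $\la\omega,\sz'\ra\le\cR(\sz')=\cR[\sz']$. The proof of \eqref{eq:chU} is the same, with $\omega=0$.
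\end{proof}

\begin{proposition}\label{prop:energy}
For all $(s,v)\in\cK$ we have $\cE(\st(s),v,\sz(s))=e(s)$.
\end{proposition}

\begin{proof}
By \eqref{eq:data} and lower semicontinuity, $\cU(u_k(0))\to\cU(u_0)$ and $\cZ(z_k(0))\to\cZ(z_0)$.

\STEP{1. The internal variable.}
We show that $\cZ(\sz_k(s_k))\to\cZ(\sz(s))$ whenever $s_k\to s$. Only the upper limit needs an estimate, and we pass to a subsequence realizing it.

Let $N$ be a large integer. On every interval where $|\pl\cZ|(\sz_k)>N$, the relations \eqref{eq:param}, \eqref{eq:dlow}, and \eqref{eq:partial} show that $\cZ\circ\sz_k$ is nonincreasing and that $\sz_k$ is Lipschitz with constant $C/N$. Let $r_k^N$ be the largest $r\le s_k$ with $|\pl\cZ|(\sz_k(r))\le N$, and put $r_k^N=0$ if there is no such $r$. Then
\[
\cZ(\sz_k(s_k))\le\cZ(\sz_k(r_k^N)).
\]
By a diagonal argument, $r_k^N\to r^N$ for each $N$, and $r^N\uparrow r^\infty\le s$. The limit $\sz$ is $C/N$-Lipschitz on $[r^N,s]$. Hence it is constant on $[r^\infty,s]$, and
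\[
N\|\sz(s)-\sz(r^N)\|\le C(r^\infty-r^N).
\]

Suppose first that for some $N$, and hence for all larger ones, $|\pl\cZ|(\sz_k(r_k^N))\le N$ for infinitely many $k$. For these $k$, convexity gives $\cZ(\sz_k(r_k^N))\le\cZ(\sz(s))+N\|\sz(s)-\sz_k(r_k^N)\|$. Therefore
\[
\lim_k\cZ(\sz_k(s_k))\le\cZ(\sz(s))+C(r^\infty-r^N),
\]
and we let $N\to\infty$. In the remaining case, $r_k^N=0$ for each $N$ and all large $k$. Then $r^\infty=0$ and $\sz(s)=z_0$, and $\cZ(\sz_k(s_k))\le\cZ(z_k(0))\to\cZ(z_0)$.

\STEP{2. The elastic variable outside $O$.}
The function $g(s,v)=e(s)-\cE(\st(s),v,\sz(s))$ is nonnegative and upper semicontinuous on $\cK$. By Step 1 and the weak continuity of $\cF$,
\[
g(s,v)=\lim_k\cU(\su_k(s_k))-\cU(v)
\]
along any subsequence with $(s_k,\su_k(s_k))\to(s,v)$. If $(s,v)$ is not driven, there is such a subsequence with $S_k^\su(s_k)\to0$. By \eqref{eq:small} there are $\mu_k\in\pl_u\cE(\st_k(s_k),\sq_k(s_k))$ with $\|\mu_k\|\to0$. Convexity and (S3) give
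\[
\cU(\su_k(s_k))-\cU(v)\le\big\la\mu_k-\D_u\cF(\st_k(s_k),\sq_k(s_k)),\,\su_k(s_k)-v\big\ra\to0.
\]
Thus $g(s,v)=0$ whenever $s\notin O$.

\STEP{3. The elastic variable on $O$.}
Let $[s,r]\subset O$. On this interval $\su_k'\weakto\su'$ in $\mathrm L^2(s,r;\bU)$, and (S3) gives $\D_u\cF(\st_k,\sq_k)\to\D_u\cF(\st,\sq)$ in $\mathrm L^2(s,r;\bU^*)$. By \eqref{eq:partial}, \eqref{eq:lower}, and \eqref{eq:chU},
\[
\lim_k\Delta(\cU\circ\su_k)=-\int_s^r\big(m^\su+\la\D_u\cF(\st,\sq),\su'\ra\big)\le\Delta(\cU\circ\su).
\]
So $s\mapsto g(s,\su(s))$ is nonincreasing on each component of $O$.

Let $s_0$ be the left endpoint of a component. Then $g(s_0,\cdot)=0$ on $K(s_0)$. This follows from Step 2 if $s_0\notin O$, and otherwise $s_0=0$ and $K(0)=\{u_0\}$. Upper semicontinuity and compactness give $g(s,\su(s))\to0$ as $s\downarrow s_0$. Hence $g$ vanishes on the whole component.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
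Equality in \eqref{eq:upper} is Proposition~\ref{prop:energy}. For $s<r$ we write $h=r-s$ and
\begin{gather*}
\Phi_s(v)=\cU(v)+\cF(\st(s),v,\sz(s)),\qquad I(s,r)=\Phi_r(\su(r))-\Phi_r(\su(s)),\\
\Gamma_{s,r}(v,w)=(\Phi_r-\Phi_s)(v)-(\Phi_r-\Phi_s)(w).
\end{gather*}
Thus
\begin{equation}\label{eq:I}
I(s,r)=\Phi_s(\su(r))-\Phi_s(\su(s))+\Gamma_{s,r}(\su(r),\su(s)).
\end{equation}
On bounded subsets of $\bU$ and of $\bX$, respectively, (S2) and \eqref{eq:X} give
\begin{equation}\label{eq:cross}
|\Gamma_{s,r}(v,w)|\le L\|v-w\|\,(h+\|\Delta\sz\|),\qquad|\Gamma_{s,r}(v,w)|\le L\|v-w\|_\bX\,h.
\end{equation}

\STEP{1. Reduction to increments in $\su$.}
We claim that for almost all $s$ and all $M\ge0$,
\begin{equation}\label{eq:key}
\fd(s)+\fb_\su(\su',\sigma_\su)(s)+\limsup_{r\downarrow s}\frac{I(s,r)+M\|\Delta\sz\|^2}{h}\le0.
\end{equation}
By Proposition~\ref{prop:energy}, $\Delta e-I(s,r)=\cE(\st(r),\su(s),\sz(r))-\cE(\st(s),\su(s),\sz(s))$. From (H4) and (S2) we get
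\[
\Delta e-I(s,r)\ge h\,\pl_t\cE\,\st'+\Delta(\cZ\circ\sz)+\la\D_z\cF,\Delta\sz\ra-L\|\Delta\sz\|^2-o(h),
\]
where all derivatives are evaluated at the parameter $s$. Next,
\[
\Delta(\cZ\circ\sz)+\la\D_z\cF,\Delta\sz\ra\ge-h\big(\cR[\sz']+\fb_\sz(\sz',\sigma_\sz)\big)+(M+L)\|\Delta\sz\|^2-o(h).
\]
For almost all $s\in G_\sz$ this follows from \eqref{eq:chZ}, because $\|\Delta\sz\|=O(h)$. For $s\notin G_\sz$ we have $\sigma_\sz(s)=0$, so there is $\zeta\in\pl_z\cE$ with $-\zeta\in\pl\cR(0)$. The inequality then follows from (S4) with $\eta=\zeta-\D_z\cF$, since $\la\zeta,\Delta\sz\ra\ge-\cR(\Delta\sz)$ and $\|\Delta\sz\|_\Zr\le Ch$.

Finally, $e$ is differentiable almost everywhere, and \eqref{eq:upper} gives
\[
e'\le\pl_t\cE\,\st'-\cR[\sz']-\fb_\sz(\sz',\sigma_\sz)-\fb_\su(\su',\sigma_\su)-\fd.
\]
The last three inequalities prove \eqref{eq:key}.

\STEP{2. Proof of \eqref{eq:QV}.}
On $G_\su$ we have $\|\Delta\su\|=O(h)$, so $I(s,r)=\Delta(\cU\circ\su)+\la\D_u\cF,\Delta\su\ra+o(h)$. By \eqref{eq:chU} and \eqref{eq:key}, $\fd=0$ almost everywhere in $G_\su$.

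For $s\notin G_\su$ we have $-\D_u\cF\in\pl\cU(\su(s))$, and thus $\Phi_s(\su(r))-\Phi_s(\su(s))\ge-L\|\Delta\su\|^2$. By \eqref{eq:I} and \eqref{eq:cross},
\[
I(s,r)\ge-2L\|\Delta\su\|^2-L(h^2+\|\Delta\sz\|^2).
\]
Now \eqref{eq:key} with $M=L$ gives \eqref{eq:QV}.

\STEP{3. Case (i).}
Each $\su(s)$ is a weak limit of points $\su_k(s_k)$ with $s_k\to s$. So $\su$ inherits the bound in (i). Let $V(s)$ be the supremum of the corresponding sums over the partitions of $[0,s]$. Then $V$ is nondecreasing and $\|\Delta\su\|^p\le\Delta V$. Wherever $V$ is differentiable, we have $\|\Delta\su\|^2=O(h^{2/p})=o(h)$. By \eqref{eq:QV}, $\fd=0$.

\STEP{4. Case (ii), local minimizers.}
We use an elementary fact. Let $w$ be any map from a set $B\subset\R$ into a separable metric space. Then for all but countably many $s\in B$ there are $r_j\in B$ with $r_j>s$, $r_j\to s$, and $w(r_j)\to w(s)$. Indeed, an exceptional $s$ is the largest element of $\{r\in B:r<b,\ w(r)\in V\}$ for some rational $b$ and some set $V$ from a countable base.

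Suppose that $(\st(s),\sq(s))$ is of type (a). Apart from countably many $s$, we can choose $r_j\downarrow s$ with $\su(r_j)\to\su(s)$ strongly in $\bU$. For $r=r_j$ and large $j$, \eqref{eq:I} and \eqref{eq:cross} give
\[
I(s,r)\ge\gamma\|\Delta\su\|^2-L\|\Delta\su\|(h+\|\Delta\sz\|)\ge-\frac{L^2}{2\gamma}(h^2+\|\Delta\sz\|^2).
\]
For type (b), we apply the fact in $\bX$, on the set where $\su(s)\in\bX$. Along the resulting sequence, $I(s,r)\ge-L\|\Delta\su\|_\bX\,h=-o(h)$. In both cases \eqref{eq:key} gives $\fd(s)=0$ for almost all such $s$.

\STEP{5. Case (ii), Fredholm equilibria.}
Let $B$ be the set of $s<1$ at which the equilibrium is of type (c), inequality \eqref{eq:key} holds, and $\fd(s)>0$. By \eqref{eq:key} with $M=0$, $B$ is the union of the sets
\[
B_j=\{s\in B:\ I(s,r)\le-(r-s)/j\ \text{ for all }r\in(s,s+1/j)\cap[0,1]\},\qquad j\in\mathbb N.
\]
Let $s_0\in B_j$. By Definition~\ref{def:reg}(c) and \eqref{eq:cross}, the family $\Phi_s$ satisfies the assumptions of Proposition~\ref{prop:Sard} near $(s_0,\su(s_0))$. Take the neighborhood $\mathcal N\subset[0,1]\times\bX$ that it provides for $\beta=1/j$, and shrink it so that its extent in $s$ is less than $1/j$. Then $\{s\in B_j:(s,\su(s))\in\mathcal N\}$ is a null set. Since $\bX$ is separable, countably many such neighborhoods cover the graph of $\su$ over $B_j$. So each $B_j$ is null. Together with Steps 2 and 4, this proves $\fd=0$.

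\STEP{6. Conclusion.}
If $\fd=0$, then Proposition~\ref{prop:energy} and \eqref{eq:upper} show that $(\st,\sq)$ is a generalized pBV solution. Each term in \eqref{eq:defect} vanishes, which gives \eqref{eq:disscv}. The measure $(d_k^\su+d_k^\sz)\dd t$ is the image of $(m_k^\su+m_k^\sz)\dd s$ under $\st_k$, so it converges to the image of $\fMr\dd s$ under $\st$. This limit is concentrated on $\st(G)$, which is countable.\qed

\subsection{Proof of Proposition~\ref{prop:BV}}
The proof in \cite{MR} takes difference quotients in the equation, which requires $\pl\cV_\su$ to be linear. We estimate the square root of the excess energy instead.

We drop the index $k$ and work in the original time. Put $\Phi_t=\cU+\cF(t,\cdot,z(t))$ and $\nu=1+\|z'\|_\Zr$, so that $\int_0^T\nu\le C$. The convexity assumption at a fixed point of $\operatorname{dom}\pl\cU$ shows that $\Phi_t$ has a minimizer $\hat u(t)$, bounded uniformly in $t$ and $k$. On bounded sets, (S2) and \eqref{eq:X} give
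\begin{equation}\label{eq:cross2}
|(\Phi_{t+h}-\Phi_t)(v)-(\Phi_{t+h}-\Phi_t)(w)|\le L\|v-w\|\int_t^{t+h}\nu .
\end{equation}
Adding the convexity inequalities at the two minimizers yields $2\gamma\|\hat u(t+h)-\hat u(t)\|\le L\int_t^{t+h}\nu$.

The excess $g(t)=\Phi_t(u(t))-\min\Phi_t$ is absolutely continuous, by \eqref{eq:partial} and the Lipschitz continuity of $\cF$. It satisfies $\gamma\|u-\hat u\|^2\le g\le\|\mu\|\|u-\hat u\|$, and hence $\|\mu\|\ge\sqrt{\gamma g}$. Using $\min\Phi_t\le\Phi_t(\hat u(t+h))$ and \eqref{eq:cross2}, we find
\[
g(t+h)-g(t)\le\Phi_t(u(t+h))-\Phi_t(u(t))+L\|u(t+h)-\hat u(t+h)\|\int_t^{t+h}\nu .
\]
By \eqref{eq:partial} and \eqref{eq:dlow}, almost everywhere
\[
g'\le-d^\su+L\nu\|u-\hat u\|\le\sqrt g\,\big(-c_0\sqrt\gamma\,\|u'\|+L\nu/\sqrt\gamma\big).
\]
Divide by $\sqrt{g+\delta}$, integrate, and let $\delta\downarrow0$. This gives
\[
c_0\sqrt\gamma\int_{\{g>0\}}\|u'\|\dd t\le2\sqrt{g(0)}+\frac L{\sqrt\gamma}\int_0^T\nu\dd t\le C.
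\]
On $\{g=0\}$ we have $u=\hat u$, so $\|u'\|=\|\hat u'\|\le L\nu/(2\gamma)$ almost everywhere on that set.\qed

\section{Applications and counterexamples}\label{s:appl}

In all examples, $c$ is a constant large enough for (H3). The slopes are lower semicontinuous for the following reason. Bounded slopes give bounded subgradients, $\D_q\cF$ is weakly continuous on $\cS_R$, and convex subdifferentials are strongly-weakly closed. In addition, either the sublevels of $\cU$ are compact or $\pl\cU$ is a weakly continuous map.

\subsection{Applications}

\begin{example}[Nonconvex elliptic systems with friction]\label{ex:AC}
Let $\Omega\subset\R^d$, $d\le3$, be a smooth bounded domain. Let $w\in\mathrm C^\infty([0,T]\times\R^N\times\R)$ have bounded second derivatives. For $u\in\mathrm H^1_0(\Omega;\R^N)$ and $z\in\mathrm H^1(\Omega)$ with $0\le z\le1$, put
\[
\cE(t,u,z)=c+\int_\Omega\Big(\tfrac12|\nabla u|^2+\tfrac14|u|^4+\tfrac12|\nabla z|^2+w(t,u,z)\Big)\dd x ,
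\]
and put $\cE=\infty$ otherwise. Take $\bU=\mathrm L^2$ or $\bU=\mathrm H^1_0$, and $(\Ze,\bZ,\Zr)=(\mathrm H^1,\mathrm L^2,\mathrm L^1)$. Let $\cR$ be the $\mathrm L^1$-norm, and let the viscous potentials satisfy (H2) and (S1). Both hypotheses hold with $\cF=c+\int_\Omega w\dd x$.

The space $\bX=\mathrm H^2\cap\mathrm H^1_0$ embeds in $\mathrm L^\infty$, so it is a coupling space. By elliptic regularity it contains all equilibria. The map
\[
A(t,u,z)=-\Delta u+|u|^2u+\pl_uw(t,u,z)\in\bY=\mathrm L^2
\]
is smooth in $u\in\bX$, with jointly continuous derivatives. Its linearization is a compact perturbation of the isomorphism $-\Delta$. So every equilibrium is of type (c). For every such $w$, every $\alpha>0$, and every initial datum of finite energy, a subsequence of the viscous solutions converges to a generalized pBV solution.
\end{example}

\begin{example}[Delamination]
Consider the model of \cite[Sec.\,8]{MR} with its prototypical adhesive energy, a positive multiple of $\int_{\Gamma_{\mathrm C}}z\,|[\![u]\!]|^2$, where $0\le z\le1$. Let $\cU$ be the elastic energy and $\cZ$ the convex part of the energy of $z$, which contains $\frac12\|z\|_{\mathrm H^1}^2$. The jump operator $u\mapsto[\![u]\!]$ is bounded from $\mathrm H^1$ into $\mathrm L^4(\Gamma_{\mathrm C})$ and compact into $\mathrm L^3(\Gamma_{\mathrm C})$. This gives (S2) and (S3), and Ehrling's lemma gives (S4). Every equilibrium is of type (a).

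So Theorem~\ref{thm:B} applies to all viscous solutions with data of finite energy. The result of \cite[Sec.\,8]{MR} gives a more regular limit, but it requires $\Delta z_0\in\mathrm L^2$ and concerns specially constructed viscous solutions.
\end{example}

\begin{example}[Limits of infinite length]\label{ex:length}
Let $\bU=\bZ=\R$ and $\cE=c+\frac14u^4-t^3\sin(1/t)\,u+z^2$. The only equilibrium is $u=t\sqrt[3]{\sin(1/t)}$. It is of type (b), so Theorem~\ref{thm:B} applies. This function has infinite variation. Hence no pBV solution with absolutely continuous $\su$ exists on $[0,T]$, and by Remark~\ref{rem:A} the bound \eqref{eq:BV} fails along every sequence. The class of curves in \cite{MR} must therefore be enlarged, even for strictly convex energies.
\end{example}

\subsection{Sharpness of the assumptions}

\begin{theorem}[Failure of the energy balance]\label{thm:C}
There are two systems satisfying Hypotheses~\ref{h:basic} and~\ref{h:struct} such that, for every $\alpha>0$, there are viscous solutions with a fixed initial datum all of whose limits have the defect $\fd=\frac{27}4\st'$. They have the following additional properties.
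\begin{itemize}
\item[(I)] In the first system, the bound in Theorem~\ref{thm:B}{\upshape(i)} holds with $p=2$. Moreover, every equilibrium meets the requirements of Definition~\ref{def:reg}{\upshape(c)} for all $m$, except those on the Hessian.
\item[(II)] In the second system, $\cE(t,\cdot,z)$ is strictly convex. Thus every equilibrium satisfies Definition~\ref{def:reg}{\upshape(b)} with $\bX=\bU$, and only \eqref{eq:X} is missing.
\end{itemize}
\end{theorem}

\begin{proof}
\STEP{1. The systems.}
All function spaces are over $(0,1)$, and $T=1$. Put $W(v)=\frac14v^4-\frac32v^2$ and $\ell(t,x)=1+t+x$. Let $\varrho(l)$ be the smallest root of $W'(v)=l$. On $[1,3]$ the function $\varrho$ is increasing with values in $[-2,3]$. It is continuous except at $l=2$, where it jumps from $-1$ to $2$. Put $\bar u=\varrho\circ\ell$, so that $\bar u\in\mathrm C([0,1];\mathrm L^4)$.

The space $H=\mathrm H^{1/3}$ embeds compactly in $\mathrm L^4$. The nondecreasing functions with values in $[-2,3]$ form a bounded subset of $H$, because their translates satisfy $\|v(\cdot+h)-v\|_{\mathrm L^2(0,1-h)}^2\le25h$. Choose a smooth, convex, nondecreasing, unbounded function $\chi\ge0$ such that $\mathcal P(v)=\chi(\|v\|_H^2)$ vanishes on this subset. Put $\mathcal P=\infty$ outside $H$.

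In system (I), let $\bU=\mathrm L^2$, $\bZ=\R$, and $\cR=|\cdot|$, with the viscous potentials $\frac12\|\cdot\|^2$ and
\[
\cE=c+\int_0^1\big(W(u)-\ell u\big)\dd x+\mathcal P(u)+z^2 .
\]
The hypotheses hold with $\cF=c-\int(\frac32u^2+\ell u)\dd x$. The energy is $\mathrm C^\infty$ on the coupling space $\bX=H$, and we take $\bY=H^*$.

In system (II), let $\bU=\mathrm L^4$ and $(\Ze,\bZ,\Zr)=(H,\mathrm L^{4/3},\mathrm L^1)$. Let $\cR=\|\cdot\|_{\mathrm L^1}$, $\cV_\su=\frac14\|\cdot\|^4$, $\cV_\sz=\frac34\|\cdot\|^{4/3}$, and
\[
\cE=c+\int_0^1\Big(W(u)-\ell u+\tfrac32(u-z)^2-z\Big)\dd x+\mathcal P(u)+\mathcal P(z).
\]
The terms in $u^2$ cancel, so $\cE$ is strictly convex in $u$. The hypotheses hold with $\cF=c-\int(3uz+\ell u+z)\dd x$. In particular, (S4) follows from $\|v\|_{\mathrm L^{4/3}}^2\le\|v\|_{\mathrm L^1}\|v\|_{\mathrm L^2}$.

\STEP{2. Viscous solutions.}
For each $x$ we solve
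\begin{align*}
\text{(I)}\quad&\eps^\alpha u'=(\ell-W'(u))_+,\quad z=0,&&u(0)=\bar u(0,x),\\
\text{(II)}\quad&\eps^\alpha u'=(\ell+3z-u^3)_+^{1/3},\quad\eps z'=(3u-3z)_+^3,&&u(0)=z(0)=\bar u(0,x).
\end{align*}
System (II) is cooperative, and we take its minimal solution. By the comparison theorem \cite{Kam}, the solutions are nondecreasing in $x$. They are clearly nondecreasing in $t$.

Each expression under a positive part vanishes at $t=0$ and is nondecreasing in $t$ wherever it is negative. So it is never negative. Hence $W'(u)\le\ell$ in both systems, and $z\le u$ in (II). For $t'<t$ we obtain $W'(u(t',x))<\ell(t,x)$, so $u(t',x)$ has not reached $\bar u(t,x)$. Therefore $u\le\bar u$, and the solutions exist on $[0,1]$.

Along these solutions $\mathcal P$ takes its minimal value $0$. Thus they solve \eqref{eq:visc}, with the friction force $1\in\pl\cR(z')$ in (II), and \eqref{eq:EDB} follows by differentiation. In (I), monotonicity in $t$ gives $\sum_i\|u(t_i)-u(t_{i-1})\|_{\mathrm L^2}^2\le25$ for every partition.

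\STEP{3. The limit.}
The solutions are bounded. Integrating the equations in time therefore shows that their right-hand sides tend to $0$ in measure on $(0,1)^2$. So $\ell-W'(u_\eps)\to0$ in measure. Since $u_\eps\le\bar u$ and $\bar u$ is the smallest root, $u_\eps\to\bar u$ in $\mathrm L^1((0,1)^2)$.

For $t\ge\delta$ we have $\delta^{-1}\int_{t-\delta}^tu_\eps\le u_\eps(t)\le\bar u(t)$, and for $t\le\delta$ we have $\bar u(0)\le u_\eps(t)\le\bar u(t)$. As $\bar u$ is continuous in time, $u_\eps\to\bar u$ in $\mathrm C([0,1];\mathrm L^4)$. In (II) the same holds for $z_\eps$.

Thus, for every parametrization, $\su=\bar u\circ\st$, and $\sz=\su$ in (II). Both slopes vanish along this curve, so $\fM=\cR[\sz']$. In (II) this dissipation is exactly compensated by the term $-\int z\dd x$ in the energy.

The function $f(l)=W(\varrho(l))-l\varrho(l)$ satisfies $f'=-\varrho$ for $l\ne2$, and it jumps by $-\frac{27}4$ at $l=2$. The points $x$ at which $\ell$ crosses $2$ before time $t$ have measure $t$. Hence
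\[
\int_0^1f(\ell(t,x))\dd x-\int_0^1f(\ell(0,x))\dd x=-\int_0^t\!\!\int_0^1\bar u\dd x\dd\tau-\frac{27}4\,t .
\]
The first term on the right is the integral of the power. Since equality holds in \eqref{eq:upper}, we conclude that $\int_0^s\fd=\frac{27}4\st(s)$.
\end{proof}

\appendix
\section{Moving critical values}\label{s:app}

Along the limit curve, the energy depends on the parameter $s$ only in a Lipschitz way. We therefore need a version of the Morse--Sard theorem that asks for no smoothness in the parameter.

Let $n\ge1$ and $Q=[-1,1]^n$. Let $\Pi$ be the space of polynomials on $\R^n$ of degree at most $m$, with the norm of $\mathrm C(Q)$.

\begin{lemma}\label{lem:poly}
There are $N$ and $M$, depending only on $n$ and $m$, such that the set
\[
\Sigma=\{(P,P(x)):\ P\in\Pi,\ \|P\|\le1,\ x\in Q,\ \nabla P(x)=0\}
\]
is the union of $N$ pieces, within each of which any two points $(P,c)$ and $(P',c')$ satisfy $|c-c'|\le M\|P-P'\|$.
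\end{lemma}

\begin{proof}
The set $\Sigma$ is semialgebraic, and a polynomial has finitely many critical values. We apply uniform finiteness, semialgebraic choice, and $\mathrm C^1$ cell decomposition, see \cite{vdD}. They show that $\Sigma$ is a finite union of graphs of functions $c(P)=P(x(P))$. Each is defined on a semialgebraic $\mathrm C^1$ submanifold of $\Pi$, and $x(\cdot)$ is a $\mathrm C^1$ map into $Q$ with $\nabla P(x(P))=0$. For a tangent vector $\dot P$ we get $\D c(P)\dot P=\dot P(x(P))$, so $|\D c(P)\dot P|\le\|\dot P\|$.

By \cite{KP}, every semialgebraic set is a finite union of quasi-convex sets. This means that any two points of such a set are joined, within the set, by an arc of length at most $M$ times their distance. We decompose the above submanifolds in this way and integrate $\D c$ along the arcs.
\end{proof}

\begin{lemma}\label{lem:fin}
For $m\ge n$ there is $\Lambda=\Lambda(n,m)$ with the following property. Let $J$ be a compact interval and $Q_0\subset\R^n$ a closed cube. Let $f:J\times Q_0\to\R$ have jointly continuous $\xi$-derivatives up to order $m$, and let $|f(r,\xi)-f(s,\xi)|\le\eta|r-s|$. For each $s$ in a set $B\subset J$, let $c(s)$ be a critical value of $f(s,\cdot)$. If $|c(r)-c(s)|\ge\beta|r-s|$ on $B$ for some $\beta>\Lambda\eta$, then $B$ is a null set.
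\end{lemma}

\begin{proof}
Fix a bounded linear projection $\pi:\mathrm C(Q)\to\Pi$, and put $\Lambda=M\|\pi\|$. After multiplying $f$, $c$, $\eta$, and $\beta$ by a constant, we may assume that $\|\pi\|\sup|f|\le\frac12$.

Divide $Q_0$ into $O(\delta^{-n})$ cubes $\xi_0+\delta Q$. On one of them put $g_s(x)=f(s,\xi_0+\delta x)$. Since $\pi$ fixes the Taylor polynomial of $g_s$ of degree $m$, we have $\|g_s-\pi g_s\|_{\mathrm C^1(Q)}=o(\delta^m)$, uniformly in $s$ and $\xi_0$.

Suppose that $c(s)$ is attained at a critical point in this cube. Adding to $\pi g_s$ an affine function of norm $o(\delta^m)$, we obtain a polynomial $P_s$ with the same value and gradient as $g_s$ at that point. For small $\delta$ we have $(P_s,c(s))\in\Sigma$. If $s$ and $r$ correspond to the same cube and the same piece of $\Sigma$, then
\[
\beta|r-s|\le|c(r)-c(s)|\le M\|P_r-P_s\|\le\Lambda\eta|r-s|+o(\delta^m).
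\]
So $B$ is covered by $O(N\delta^{-n})$ sets of diameter $o(\delta^m)$. As $m\ge n$, the claim follows by letting $\delta\to0$.
\end{proof}

For $n=0$ the lemma holds trivially with $\Lambda=1$.

\begin{proposition}\label{prop:Sard}
Let $\bY\subset\bX^*$ be as in Definition~\ref{def:reg}{\upshape(c)}, let $J$ be a compact interval, and let $m\ge2$. For $s\in J$ let $\Phi_s$ be a differentiable function on a fixed neighborhood of $u_0\in\bX$, with derivative $A(s,\cdot)$ taking values in $\bY$. Assume that $\D_u^jA$ is jointly continuous for $0\le j\le m-1$, and that
\[
|(\Phi_r-\Phi_s)(v)-(\Phi_r-\Phi_s)(w)|\le L\|v-w\|_\bX|r-s| .
\]
Assume that $A(s_0,u_0)=0$, and that $\D_uA(s_0,u_0)$ is Fredholm of index $0$ with a kernel of dimension $n\le m$.

Then for each $\beta>0$ there is a neighborhood $\mathcal N$ of $(s_0,u_0)$ with the following property. A set $B\subset J$ is null whenever there is a map $u:B\to\bX$ with graph in $\mathcal N$ such that
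\[
A(s,u(s))=0\ \text{ on }B,\qquad|\Phi_r(u(r))-\Phi_r(u(s))|\ge\beta(r-s)\ \text{ for all }s<r\text{ in }B.
\]
\end{proposition}

\begin{proof}
Subtracting a function of $s$, we may assume that $\Phi_s(u_0)=0$. Then
\begin{equation}\label{eq:rho}
|\Phi_r(v)-\Phi_s(v)|\le L\rho|r-s|\qquad\text{for }\|v-u_0\|_\bX\le\rho .
\end{equation}
Let $v_1,\dots,v_n$ be a basis of the kernel. Since $\bY$ separates points, there are $y_i\in\bY$ with $\la y_i,v_j\ra=\delta_{ij}$. For parameters $s,r\in J$, $\theta\in[0,1]$, and $\xi\in\R^n$, consider the equations
\begin{equation}\label{eq:LS}
(1-\theta)A(s,v)+\theta A(r,v)=\sum_i\lambda_iy_i,\qquad\la y_i,v-u_0\ra=\xi_i\quad(i=1,\dots,n)
\end{equation}
for $(v,\lambda)\in\bX\times\R^n$.

For $s=r=s_0$, their linearization at $(u_0,0)$ is Fredholm of index $0$. It is also injective. Indeed, the Hessian is symmetric, so testing the linearized first equation with $v_j$ gives $\lambda_j=0$. The variation of $v$ then lies in the kernel, and the second equation forces it to vanish.

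We apply the implicit function theorem with continuous parameters. For every small $\rho>0$ there is $\rho'>0$ such that \eqref{eq:LS} has a unique solution within distance $\rho$ of $(u_0,0)$ whenever $|s-s_0|$, $|r-s_0|$, and $|\xi|_\infty$ are at most $\rho'$. This solution is of class $\mathrm C^{m-1}$ in $(\theta,\xi)$, with jointly continuous derivatives. We choose $\rho$ so small that $(1+\Lambda(n,m))L\rho<\beta$.

Let $F=(1-\theta)\Phi_s(v)+\theta\Phi_r(v)$, evaluated at the solution. By \eqref{eq:LS} we have $\la y_i,\pl_{\xi_j}v\ra=\delta_{ij}$ and $\la y_i,\pl_\theta v\ra=0$. Therefore
\[
\nabla_\xi F=\lambda,\qquad\pl_\theta F=\Phi_r(v)-\Phi_s(v).
\]
At $\theta=0$, $F$ is a function $f(s,\xi)$ that does not depend on $r$. At $\theta=1$ it equals $f(r,\xi)$. By the first identity, $f$ has jointly continuous $\xi$-derivatives up to order $m$. By the second identity and \eqref{eq:rho}, $f$ is Lipschitz in $s$ with constant $L\rho$.

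Let $\mathcal N$ consist of the points $(s,v)$ with $|s-s_0|<\rho'$, $\|v-u_0\|_\bX<\rho$, and $|\la y_i,v-u_0\ra|<\rho'$ for all $i$. Let $u:B\to\bX$ be as in the statement. Then $(u(s),0)$ is the solution of \eqref{eq:LS} for $\theta=0$ and $\xi_i=\la y_i,u(s)-u_0\ra$. So $c(s)=\Phi_s(u(s))$ is a critical value of $f(s,\cdot)$. By \eqref{eq:rho},
\[
|c(r)-c(s)|\ge(\beta-L\rho)|r-s|\qquad\text{on }B.
\]
Since $\beta-L\rho>\Lambda L\rho$, Lemma~\ref{lem:fin} shows that $B$ is null.
\end{proof}

\end{document}
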